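\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{mrs}[df]{Main Result}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\AAt}{\mathcal A^{\otimes2}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bcl}{\mathcal B_{\mathrm{cl}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hcl}{\mathcal H_{\mathrm{cl}}}
\newcommand{\Ucl}{U_{\mathrm{cl}}}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathscr G}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\fA}{\mathfrak A}
\newcommand{\LL}{\mathfrak L}
\newcommand{\rk}{\mathfrak r}
\newcommand{\Co}{\mathsf C}
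\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{\mathbb S^1}
\newcommand{\Rcl}{\mathbb R^{1,1}_{\mathrm{cl}}}
\newcommand{\Rop}{\mathbb R^{1,1}_{\mathrm{op}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\mathrm{Diff}^+(\mathbb S^1)}
\newcommand{\im}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpr}{{}^\backprime}
\newcommand{\dc}[1]{\langle #1\rangle}

\title{Minkowskian open/closed conformal field theory of Cardy type:\\ a short construction from the split property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gui has shown that every conformal net gives rise to a Cardy-type conformal field theory on the Einstein cylinder and on the strip, satisfying three kinds of Haag duality. We give a short proof. The closed-string state space is the tensor square of the vacuum space, and the bulk net is glued from two charts made out of one splitting unitary. Haag duality then reduces to the commutation theorem for tensor products. The same model shows that translation once around the cylinder is the identity operator, which Gui left as an open problem.
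\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cardy-type CFT without a vacuum}

A conformal net $\A$ describes one chiral half of a two-dimensional conformal field theory (CFT). The associated Cardy-type theory has a closed part on the cylinder $\Rcl=(\R/2\pi\Z)\times\R$ and an open part on the strip $\Rop=[0,\pi]\times\R$, with one boundary condition for each $\A$-module. For completely rational $\A$, such theories are built from Q-systems and conditional expectations \cite{LR95,LR04,LR09,BKL15}. In general the closed-string state space need not contain a vacuum vector, and these tools are not available. Gui \cite{Gui26} recently carried out the construction for an arbitrary conformal net. We know of no other proof of his results, and our purpose is to give a simpler one.

\subsection{Main results}

Let $\A$ be any conformal net, with vacuum module $\HH_0$. The first two statements are Main Results 1.2 and 1.3 of \cite{Gui26}.

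\begin{mrs}\label{mr1}
There are an $\AAt$-module $\Hcl$ and a net $\Bcl$ on $\Rcl$ acting on it which satisfy isotony, locality, the extension property, conformal covariance, PCT symmetry, positivity of energy, irreducibility, and Haag duality for any finite number of double cones. See Thm.~\ref{closed}.
\end{mrs}

\begin{mrs}\label{mr2}
Let $\HH_i,\HH_j$ be nonzero $\A$-modules and $\HH_{ij}=\HH_i\boxtimes\HH_{\bar j}$.
\begin{enumerate}[label=(\arabic*)]
\item There are left and right boundary nets on $\HH_{ii}$ and $\HH_{jj}$, and actions of them on $\HH_{ij}$, with the corresponding Haag--Kastler properties and boundary-boundary Haag duality. See Thm.~\ref{boundary}.
\item The restriction of $\Bcl$ to $(0,\pi)\times\R$ acts covariantly on $\HH_{ij}$, and bulk-boundary Haag duality holds for any finite number of double cones. See Thm.~\ref{bulkopen}.
\end{enumerate}
\end{mrs}

We show in Appendix~\ref{compare} that our objects are unitarily equivalent to Gui's. Thus these results hold for his definitions, and the next one solves Problem 1.4 of \cite{Gui26}.

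\begin{mrs}\label{mr3}
Spatial translation by $2\pi$ acts on $\Hcl$ as the identity. See Thm.~\ref{twopi}.
\end{mrs}

\subsection{Proof strategies}

In \cite{Gui26}, $\Hcl$ is a Connes fusion of permutation-twisted modules. This yields the bulk net on the cylinder cut along a line, and the main work is to cross that line. Gui does so with a Tomita--Takesaki theorem for crossed categorical extensions, additivity along timelike arcs, a computation of relative commutants, and a sequence of local covariance statements (\cite[Sec.~2.6--2.7, 3.4--3.10]{Gui26}).

We never cut the cylinder. We start from a net on the whole plane, acting on $\HH_0$, in which the algebra of the double cone with left corner $p$ and right corner $q$ is $M(p)'\cap M(q)$. Here each $M(p)$ is an interval algebra of $\A$. A splitting unitary turns this algebra into a tensor product with one factor for each corner. We represent two overlapping double cones that together go around the cylinder on the same space $\HH_0\otimes\HH_0$, using the two tensor factors in opposite orders. A double cone and its spacelike complement then become
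\[
M(p)'\otimes M(q)\qquad\text{and}\qquad M(p)\otimes M(q)',
\]
so Haag duality is visible from the start. The two charts agree on both overlaps by a one-line computation, and this agreement is what makes the net periodic. PCT and parity act by a flip of the tensor factors, and parity gives Main Result~\ref{mr3}.

The closed theory thus needs no fusion and no twisted modules. The open theory needs only the defining properties of ordinary Connes fusion. The covariance of the bulk action on $\HH_{ij}$, which \cite[Sec.~4.4]{Gui26} derives from flows of vector fields and the simplicity of $\Diff$, becomes immediate because the plane net is independent of coordinates. All the outside results that we use are stated in Section~\ref{prelim}, apart from textbook facts on von Neumann algebras and the definitions recalled in the appendix. No theorem of \cite{Gui26} is used.

Several ingredients are borrowed. The formula $M(p)'\cap M(q)$ is due to Longo and Rehren \cite{LR04}. In the rational case they also removed the boundary by moving a reference double cone around \cite{LR09}. The coordinate-free viewpoint and Lem.~\ref{glue} come from Bartels, Douglas and Henriques \cite{BDH15}, who also build the Hilbert space of an annulus from two vacuum sectors. The canonical splitting unitary is that of Doplicher and Longo \cite{DL84}. Lem.~\ref{alternate} is of the kind that M\"uger \cite{Mug98} derived from the split property for wedges, and a version of it appears in \cite[Sec.~3.11]{Gui26}. Rolling up a system on the line is familiar from quantum cellular automata \cite{SW04}. The definitions in Section~\ref{open} are Gui's, and the map $\Theta$ there goes back to \cite[App.~A]{MS26a}. What is new here is the two-chart model and the proofs based on it.

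\subsection{Outline}

Section~\ref{prelim} fixes notation and proves three short lemmas. Section~\ref{closedsec} proves Main Results~\ref{mr1} and~\ref{mr3}, and Section~\ref{open} proves Main Result~\ref{mr2}. Appendix~\ref{compare} compares the two constructions and is not needed for the other proofs.

\subsection{AI disclosure}

The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries on conformal nets}\label{prelim}

Hilbert spaces are separable, and $\LL(\HH)$ is the algebra of bounded operators on $\HH$. Tensor products of von Neumann algebras are spatial. We use the commutation theorem $(M\otimes N)'=M'\otimes N'$ freely.

An \textbf{interval} of $\Sb$ is a nonempty, non-dense, connected open set $K$, and $K'$ is the interior of its complement. A \textbf{short interval} is an interval $I=(a,b)\subset\R$ with $0<b-a<2\pi$. (These are the arg-valued intervals of \cite{Gui26}.) We put $I'=(b-2\pi,a)$ and $\bpr I=(b,a+2\pi)$, and we write $\A(I)$ for $\A(e^{\im I})$. Any two short intervals are joined by a finite chain of short intervals in which neighbours are related by inclusion.

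\subsection{Conformal nets and their modules}

A \textbf{conformal net} is an isotonous and local family of von Neumann algebras $\A(K)$ on a Hilbert space $\HH_0$ of dimension $>1$. It is covariant under a strongly continuous projective unitary representation $U_0$ of $\Diff$ with positive energy, and $U_0(\gamma)\in\A(K)$ if $\gamma$ fixes $K'$ pointwise. There is a M\"obius invariant unit vector $\Omega$, unique up to phase and cyclic for the net. For M\"obius $\gamma$ we normalize $U_0(\gamma)\Omega=\Omega$.

An \textbf{$\A$-module} is a Hilbert space $\HH_i$ with normal representations $\pi_{i,K}$ of the $\A(K)$ that are compatible with inclusions. We drop subscripts when no confusion can arise.

Let $\G$ be the group of pairs consisting of a diffeomorphism $g$ of $\R$ with $g(u+2\pi)=g(u)+2\pi$ and a unitary representing the induced element of $\Diff$. We denote the pair by $g$ and its unitary by $U_0(g)$. This is the group $\G_c$ of \cite{Gui26}. Let $\G(I)$ be the subgroup fixing $I'$ pointwise, and let $\varrho(s)\in\G$ be translation by $s$ with its normalized unitary. Write $\rk$ for both $u\mapsto-u$ on $\R$ and $z\mapsto\bar z$ on $\Sb$. We use the following known facts.

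\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \cite{GF93,GL96} Each $\A(K)$ is a type III factor with $\Omega$ as a cyclic vector, and $\A(K)'=\A(K')$. Additivity holds: if $K=\bigcup_\alpha K_\alpha$, then $\A(K)=\bigvee_\alpha\A(K_\alpha)$.
\item\label{A2} \cite{MTW18} If $K,L$ have disjoint closures, there is a unitary $\Phi:\HH_0\otimes\HH_0\to\HH_0$ with $\Phi(a\otimes b)\Phi^*=ab$ for $a\in\A(K)$ and $b\in\A(L)$. We call it a \textbf{splitting unitary} for these two algebras.
\item\label{A3} \cite[Thm.~2.19]{GF93}, \cite[Thm.~6.1.9]{Wei05} The modular conjugation $\JJ$ of the upper half circle satisfies $\JJ\A(K)\JJ=\A(\rk K)$ and $\JJ U_0(\gamma)\JJ=U_0(\rk\gamma\rk)$. The last identity holds exactly for M\"obius $\gamma$ and projectively for all $\gamma$. For $g\in\G$ we let $\rk g\rk\in\G$ have the unitary $\JJ U_0(g)\JJ$.
\item\label{A4} \cite{Hen19}, \cite[Sec.~2.1]{Gui21} The subgroups $\G(I)$ generate $\G$. Every module carries a unique strongly continuous unitary representation $U$ of $\G$ with $U(g)=\pi_I(U_0(g))$ for $g\in\G(I)$, and
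\[
U(g)\pi_I(x)U(g)^*=\pi_{gI}\big(U_0(g)xU_0(g)^*\big)\qquad(g\in\G,\ x\in\A(I)).
\]
The generator of $U(\varrho(s))$ is positive \cite{Wei06}.
\end{enumerate}

An antiunitary $T$ between modules is an \textbf{anti-morphism} if $T\pi_I(x)T^{-1}=\pi_{-I}(\JJ x\JJ)$ for all $I$ and $x\in\A(I)$. Checking on the subgroups $\G(I)$, we see that then
\begin{equation}\label{anti}
TU(g)T^{-1}=U(\rk g\rk)\qquad(g\in\G).
\end{equation}
Likewise, a unitary isomorphism of modules intertwines the representations $U$. The \textbf{conjugate module} $\HH_{\bar i}$ is the conjugate Hilbert space, with the action that makes the canonical map $\Co:\HH_i\to\HH_{\bar i}$ an anti-morphism. We identify $\HH_{\bar{\bar i}}$ with $\HH_i$, so that $\Co^{-1}=\Co$.

\subsection{Transport and gluing}

Let $K,L$ be intervals with disjoint closures, and let $E,F$ be the two intervals between them. Put
\[
\fA(K,L)=\big(\A(E)\vee\A(F)\big)'\supset\A(K)\vee\A(L).
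\]
Let $f$ be an orientation-preserving smooth embedding into $\Sb$ of a neighbourhood of $\overline K$, or of $\overline K\cup\overline L$. Some $\gamma\in\Diff$ agrees with $f$ on $K$, respectively on $K\cup L$.

\begin{lm}\label{transport}
The restriction $f_*$ of $\Ad U_0(\gamma)$ to $\A(K)$, respectively to $\fA(K,L)$, does not depend on the choice of $\gamma$.
\end{lm}

\begin{proof}
Two choices differ by a diffeomorphism fixing $K$, respectively $K\cup L$, pointwise. In the first case its unitary lies in $\A(K)'$. In the second it is a product of diffeomorphisms supported in $\overline E$ and $\overline F$, so its unitary lies in $\A(E)\vee\A(F)$.
\end{proof}

We call $f_*$ the \textbf{transport} along $f$. It is compatible with composition and with restriction to subintervals. So an identity between transports holds as soon as the underlying maps agree.

The next lemma is \cite[Lem.~1.9]{BDH15} for a cover by two intervals. We include a proof because that paper assumes strong additivity.

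\begin{lm}\label{glue}
Let $K_0,K_1$ be intervals covering $\Sb$, and let $\rho_k$ be normal representations of $\A(K_k)$ on a common Hilbert space. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\rho_0=\rho_1$ on $\A(K)$ for every interval $K\subset K_0\cap K_1$;
\item $\rho_0(\A(L'))$ commutes with $\rho_1(\A(L))$ whenever $L'\subset K_0$ and $L\subset K_1$.
\end{enumerate}
Then there is a unique $\A$-module structure extending $\rho_0$ and $\rho_1$.
\end{lm}

\begin{proof}
Call a normal representation of $\A(N)$ admissible if it agrees with $\rho_0$ or $\rho_1$ near each point of the interval $N$. By (a) and additivity there is at most one, and its restrictions to subintervals are admissible. It remains to construct one.

Pick $z\in N'$. By symmetry we may assume $z\in K_1$. Choose an interval $L\Subset K_1$ containing $z$ and $\Sb\setminus K_0$. Choose a diffeomorphism $\gamma$ supported in $L$ that stretches a neighbourhood of $z$ in $N'$ over $\Sb\setminus K_0$. Then $\gamma N\subset K_0$. Let $v\in\A(L)$ represent $U_0(\gamma)$, and set
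\[
\pi_N(x)=\rho_1(v)^*\rho_0(vxv^*)\rho_1(v)\qquad(x\in\A(N)).
\]
If $K\subset N\cap K_1$, then $\gamma K\subset K_0\cap K_1$, so $\pi_N=\rho_1$ on $\A(K)$ by (a). If $K\subset N\cap L'$, then $v$ commutes with $\A(K)$, so $\pi_N=\rho_0$ on $\A(K)$ by (b). Since $K_1\cup L'=\Sb$, the representation $\pi_N$ is admissible.
\end{proof}

\subsection{Connes fusion}\label{fusion}

This subsection is not used in Section~\ref{closedsec}. Let $\HH_i,\HH_k$ be nonzero modules and $I,J$ short intervals. Let $s:\HH_0\to\HH_i$ and $t:\HH_0\to\HH_k$ be bounded operators intertwining $\A(I')$ and $\A(\bpr J)$, respectively. By \cite[Ch.~2 and Sec.~3.2]{Gui21}, the Connes fusion $\HH_i\boxtimes\HH_k$ is a module, and there are bounded operators
\[
L_I(s):\HH_k\to\HH_i\boxtimes\HH_k,\qquad R_J(t):\HH_i\to\HH_i\boxtimes\HH_k
\]
with the following properties. (They are denoted there by $L(s\Omega,\widetilde I)$ and $R(t\Omega,\widetilde J)$.)
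\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $L_I(s)$ intertwines $\A(I')$ and does not change when $I$ is enlarged. One has $L_I(s)^*L_I(s_1)=\pi_{k,I}(s^*s_1)$, and for fixed $I$ the ranges of the $L_I(s)$ span a dense subspace. The same holds for $R_J(t)$, which intertwines $\A(\bpr J)$.
\item\label{F2} If $J\subset I'$, then $L_I(s)t=R_J(t)s$.
\end{enumerate}

Let $\UU_i(I)$ be the set of unitary $s$. It is nonempty because $\A(I')$ is a type III factor, and any two of its elements differ on the right by a unitary of $\A(I)$. For $s\in\UU_i(I)$ and $x\in\A(I)$, expanding the norm of the difference by \ref{F1} gives
\begin{equation}\label{Lmod}
L_I(sx)=L_I(s)\pi_{k,I}(x).
\end{equation}
Every intertwiner has the form $sx$, so the isometry $L_I(s)$ is unitary. The same applies to $R_J(t)$ for $t\in\UU_k(J)$.

\begin{lm}\label{Lcov}
For $g\in\G$ and $s\in\UU_i(I)$, put $s^g=U(g)sU_0(g)^*\in\UU_i(gI)$. Then $U(g)L_I(s)U(g)^*=L_{gI}(s^g)$. The same holds for $R$.
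\end{lm}

\begin{proof}
Fix $g$. If the identity holds for one pair $(I,s)$, it holds for all $s\in\UU_i(I)$ by \eqref{Lmod} and \ref{A4}. It then holds for all $I$, by following a chain of inclusions. The elements $g$ with this property form a subgroup, so it suffices to treat $g\in\G(I)$. For $t\in\UU_k(I')$ we have $L_I(s)=R_{I'}(t)\,s\,t^*$ by \ref{F2}. Both $R_{I'}(t)$ and $t$ intertwine $\A(I)$, which contains $U_0(g)$. Hence $U(g)L_I(s)U(g)^*=R_{I'}(t)\,s^g\,t^*=L_I(s^g)$. The proof for $R$ is symmetric.
\end{proof}

\section{The closed CFT}\label{closedsec}

\subsection{Double cones}\label{geometry}

We write points of the Minkowski plane as $p=(p^+;p^-)$, where $p^\pm=t\pm x$. A real number $a$ also denotes the point $(a;-a)$, which has $x=a$ and $t=0$. We write $p\prec q$ if $p^+<q^+$ and $p^->q^-$, and then put
\[
\dc{p,q}=\{z:p\prec z\prec q\}=(p^+,q^+)\times(q^-,p^-).
\]
The group $\G\times\G$ acts on the plane coordinatewise. Spatial translation is $T_s=(\varrho(s),\varrho(-s))$, and the action of $\tau=T_{2\pi}$ commutes with that of $\G\times\G$.

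A \textbf{diamond} is a product $O=I\times J$ of short intervals, that is, a set $\dc{p,q}$ with $p\prec q\prec\tau p$. We put $\G(O)=\G(I)\times\G(J)$. The group $\G\times\G$ is transitive on diamonds. If $O$ and $gO$ are both relatively compact in a diamond $P$, then some $h\in\G(P)$ agrees with $g$ on $O$.

The cylinder $\Rcl$ is the quotient of the plane by $\tau$. Its \textbf{double cones} are the images of diamonds. We use the same letter for a double cone and for a lift of it, which is unique up to powers of $\tau$. Two points of $\Rcl$ are \textbf{spacelike separated} if they have lifts with $p\prec q\prec\tau p$. For two points of one diamond, or of the strip $0\le x\le\pi$, this just means that they are comparable under $\prec$. The spacelike complement $O'$ of $O=\dc{p,q}$ is the double cone $\dc{q,\tau p}$.

Suppose that the double cones $O_1,\dots,O_n$ have mutually spacelike separated closures. Lift $O_1$, lift the others into $O_1'$, and relabel. We obtain
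\begin{equation}\label{chain}
O_k=\dc{p_{2k-1},p_{2k}},\qquad p_1\prec\dots\prec p_{2n}\prec p_{2n+1}:=\tau p_1 .
\end{equation}
The spacelike complement of their union consists of the double cones $D_k=\dc{p_{2k},p_{2k+1}}$, $1\le k\le n$.

\subsection{A net on the plane}

Let $c(y)=(y-\im)/(1-\im y)$, a M\"obius map from $\R\cup\{\infty\}$ onto $\Sb$. The maps
\[
e_+(u)=c(e^u),\qquad e_-(u)=c(-e^{-u})
\]
are orientation-preserving embeddings of $\R$ onto the right and left half circles. Let $\Gamma(p)$ be the anticlockwise arc from $e_-(p^-)$ to $e_+(p^+)$, and put $M(p)=\A(\Gamma(p))$. If $p\prec q$, then $\Gamma(p)\Subset\Gamma(q)$.

\begin{df}
For $O=\dc{p,q}=I\times J$, let $B(O)=M(p)'\cap M(q)=\fA(e_+I,e_-J)$.
\end{df}

Lem.~\ref{transport} provides two kinds of maps. For a short interval $I$, let $\iota^\pm_I:\A(I)\to\A(e_\pm I)$ be the transport along $e^{\im u}\mapsto e_\pm(u)$, $u\in I$. For $g=(g^+,g^-)\in\G\times\G$, let $\alpha_g:B(O)\to B(gO)$ be the transport along $e_\pm(u)\mapsto e_\pm(g^\pm u)$. These maps are compatible with inclusions, and
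\begin{equation}\label{alpha}
\alpha_g\alpha_h=\alpha_{gh},\qquad \alpha_g\iota^\pm_I=\iota^\pm_{g^\pm I}\circ\Ad U_0(g^\pm).
\end{equation}
For a diamond $O=I\times J$, we call $\iota^+_I(\A(I))$ and $\iota^-_J(\A(J))$ the \textbf{chiral subalgebras} of $B(O)$. If $h\in\G(O)$, then
\begin{equation}\label{inner}
\alpha_h=\Ad u_h\ \text{ on }B(O),\qquad\text{where }u_h=\iota_I^+(U_0(h^+))\,\iota_J^-(U_0(h^-))\in B(O).
\end{equation}
Indeed, $u_h$ represents a diffeomorphism that extends the map defining $\alpha_h$.

Let $\delta_s$ be the M\"obius map $c(y)\mapsto c(e^sy)$. Put $d_s=U_0(\delta_s)$ and $\theta_s=\Ad d_s$, and let $W=U_0(\varrho(\pi))$. From the formulas for $e_\pm$,
\[
\delta_se_\pm(u)=e_\pm(u\pm s),\qquad \overline{e_\pm(u)}=e_\pm(-u),\qquad -e_\pm(u)=e_\mp(u).
\]
Hence $\alpha_{T_s}=\theta_s$ and $\theta_sM(p)=M(T_sp)$. Moreover,
\begin{equation}\label{Ziota}
\JJ\iota^\pm_I(x)\JJ=\iota^\pm_{-I}(\JJ x\JJ),\qquad W\iota^\pm_I(x)W=\iota^\mp_I(x).
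\end{equation}
Each $Z\in\{\JJ,W\}$ is an involution fixing $\Omega$, with
\begin{equation}\label{Z}
Zd_sZ=d_{-s},\qquad ZM(a)Z=M(-a)'\qquad(s,a\in\R).
\end{equation}

Let $p_0\prec q_0$, and let $\Phi$ be a splitting unitary for $M(p_0)$ and $M(q_0)'$. Since $B\dc{p,q}$ is the commutant of $M(p)\vee M(q)'$, we have
\begin{equation}\label{corners}
\Phi^*B\dc{p,q}\Phi=M(p)'\otimes M(q)\qquad\text{if }\Gamma(p)\subset\Gamma(p_0)\text{ and }\Gamma(q_0)\subset\Gamma(q).
\end{equation}
In particular, every $B(O)$ is a type III factor.

\begin{lm}\label{alternate}
If $p_1\prec\dots\prec p_{2n}$, then
\[
\Big(\bigvee_{k=1}^nB\dc{p_{2k-1},p_{2k}}\Big)'=M(p_1)\vee M(p_{2n})'\vee\bigvee_{k=1}^{n-1}B\dc{p_{2k},p_{2k+1}}.
\]
\end{lm}

\begin{proof}
Put $\Psi_1=1$ and $\Psi_m=\Phi_m(\Psi_{m-1}\otimes1)$, where $\Phi_m$ is a splitting unitary for $M(p_{m-1})$ and $M(p_m)'$. By induction,
\[
\Psi_m^*M(p_k)\Psi_m=\LL(\HH_0)^{\otimes(k-1)}\otimes M(p_k)\otimes 1^{\otimes(m-k)}\qquad(k\le m).
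\]
So $\Psi_{2n}$ identifies $B\dc{p_k,p_{k+1}}$ with $M(p_k)'\otimes M(p_{k+1})$, placed in slots $k$ and $k+1$. Both sides of the assertion become $M(p_1)\otimes M(p_2)'\otimes M(p_3)\otimes\dots\otimes M(p_{2n})'$.
\end{proof}

\begin{lm}\label{generate}
If $D\subset O$ are diamonds, then $B(O)$ is generated by its chiral subalgebras and $B(D)$.
\end{lm}

\begin{proof}
Shrinking $D$, we may assume $D=\dc{p_0,q_0}\Subset O=\dc{p,q}$. By \eqref{inner}, the generated algebra contains $B(hD)$ for every $h\in\G(O)$. So it contains $B\dc{p_1,q_1}$ whenever $p\prec p_1\prec p_0$ and $q_0\prec q_1\prec q$. Let $p_1\to p$ and $q_1\to q$. By additivity, the algebras $M(p_1)'\otimes M(q_1)$ generate $M(p)'\otimes M(q)$. Now apply \eqref{corners}.
\end{proof}

\subsection{The closed-string state space}

Put $\eps=\pi/4$. We first choose a splitting unitary that respects $\JJ$ and $W$. Let $\sigma$ be the flip of $\HH_0\otimes\HH_0$, and put $\widehat Z=\sigma(Z\otimes Z)$.

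\begin{lm}\label{canonical}
There is a splitting unitary $\Phi$ for $M(-\eps)$ and $M(\eps)'$ such that $Z\Phi=\Phi\widehat Z$ for both $Z=\JJ$ and $Z=W$.
\end{lm}

\begin{proof}
We use the canonical choice of \cite{DL84}. Below, $a\in M(-\eps)$ and $b\in M(\eps)'$. The vector $\Omega$ is cyclic and separating for $\mathcal R=M(-\eps)\vee M(\eps)'$ by \ref{A1}. By \ref{A2}, the formula $ab\mapsto\langle\Omega|a\Omega\rangle\langle\Omega|b\Omega\rangle$ defines a faithful normal state of $\mathcal R$. It is represented by a unique vector $\eta$ in the natural cone of $(\mathcal R,\Omega)$, and $\eta$ is cyclic \cite[Sec.~2.5.4]{BR87}. Hence $\Phi(a\Omega\otimes b\Omega)=ab\eta$ defines a splitting unitary.

The operator $Z$ fixes $\Omega$ and exchanges $M(-\eps)$ with $M(\eps)'$. It therefore preserves the natural cone, and $Z\eta$ represents the same state as $\eta$. So $Z\eta=\eta$, and
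\[
Z\Phi(a\Omega\otimes b\Omega)=(ZbZ)(ZaZ)\eta=\Phi(Zb\Omega\otimes Za\Omega).\qedhere
\]
\end{proof}

Fix this $\Phi$. Consider the short intervals
\[
K_0=(-3\eps,3\eps),\quad K_1=(\eps,7\eps),\quad N_-=(-3\eps,-\eps),\quad N_+=(\eps,3\eps)
\]
and the diamonds
\begin{gather*}
P_0=\dc{-3\eps,3\eps}=K_0\times K_0,\qquad P_1=T_\pi P_0=K_1\times(K_1-2\pi),\\
C_+=P_0\cap P_1=N_+\times N_-,\qquad C_-=P_0\cap\tau^{-1}P_1=N_-\times N_+ .
\end{gather*}
Thus $P_0$ and $P_1$ cover the circle $t=0$ of the cylinder, and they overlap in $C_+$ and $C_-$.

\begin{df}
Let $\Hcl=\HH_0\otimes\HH_0$ and $S=\sigma(d_\pi\otimes d_{-\pi})$. The two \textbf{charts} are the normal representations on $\Hcl$ given by
\[
\phi_0(x)=\Phi^*x\Phi\quad(x\in B(P_0)),\qquad \phi_1(x)=S\phi_0(\theta_{-\pi}(x))S\quad(x\in B(P_1)).
\]
\end{df}

Note that $S^2=1$ and $S(a\otimes b)S=\theta_{-\pi}(b)\otimes\theta_\pi(a)$. The whole construction rests on the next proposition.

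\begin{pp}\label{charts}
\begin{enumerate}[label=(\alph*)]
\item We have $\phi_1=\phi_0$ on $B(C_+)$, and $\phi_1\theta_{2\pi}=\phi_0$ on $B(C_-)$.
\item For $p\in\overline{C_-}$ and $q\in\overline{C_+}$,
\[
\phi_0(B\dc{p,q})=M(p)'\otimes M(q),\qquad \phi_1(B\dc{q,\tau p})=M(p)\otimes M(q)'.
\]
In particular, these two algebras are each other's commutants.
\end{enumerate}
\end{pp}

\begin{proof}
Since $B(C_-)\subset M(-\eps)$ and $B(C_+)\subset M(\eps)'$, we have $\phi_0(x)=x\otimes1$ and $\phi_0(y)=1\otimes y$ for $x\in B(C_-)$ and $y\in B(C_+)$. Also $C_+=T_\pi C_-$. Hence
\[
\phi_1(y)=S(\theta_{-\pi}(y)\otimes1)S=1\otimes y,\qquad \phi_1(\theta_{2\pi}(x))=S(1\otimes\theta_\pi(x))S=x\otimes1 .
\]
This is (a). The first formula of (b) is \eqref{corners}. Applying it to $\dc{T_{-\pi}q,T_\pi p}$ gives
\[
\phi_1(B\dc{q,\tau p})=S\big(M(T_{-\pi}q)'\otimes M(T_\pi p)\big)S=M(p)\otimes M(q)'.\qedhere
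\]
\end{proof}

We now make $\Hcl$ a module over the conformal net $\AAt=\A\otimes\A$. By \ref{A2}, the formulas
\[
\rho_0(x\otimes y)=\phi_0\big(\iota^+_{K_0}(x)\,\iota^-_{K_0}(y)\big),\qquad
\rho_1(x\otimes y)=\phi_1\big(\iota^+_{K_1}(x)\,\iota^-_{K_1-2\pi}(y)\big)
\]
define normal representations of $\AAt(K_0)$ and $\AAt(K_1)$. We check the hypotheses of Lem.~\ref{glue}.

The overlaps on the circle are $N_+$ and $N_-$. On each of them, $\rho_0$ and $\rho_1$ agree on $x\otimes1$ and on $1\otimes y$, by Prop.~\ref{charts}(a) and the relation $\theta_{2\pi}\iota_I^\pm=\iota^\pm_{I\pm2\pi}$. Next, let $(a,b)\subset K_0$ and $(b,a+2\pi)\subset K_1$ be complementary intervals. The points $p=(a;b)$ and $q=(b;a)$ lie in $\overline{C_-}$ and $\overline{C_+}$, and
\[
\dc{p,q}=(a,b)\times(a,b),\qquad\dc{q,\tau p}=(b,a+2\pi)\times(b-2\pi,a).
\]
So the required commutation follows from Prop.~\ref{charts}(b).

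Thus $\Hcl$ is an $\AAt$-module. Put $\pi^+_I(x)=\pi_I(x\otimes1)$ and $\pi^-_I(x)=\pi_I(1\otimes x)$. These two $\A$-module structures commute, by additivity, because any two small intervals of $\Sb$ lie in a common interval. Let $U^\pm$ be the representations of $\G$ given by \ref{A4}. They commute, so
\[
\Ucl(g)=U^+(g^+)U^-(g^-)
\]
is a strongly continuous unitary representation of $\G\times\G$. By construction,
\begin{equation}\label{Uinner}
\Ucl(h)=\phi_k(u_h)\qquad\text{if $O\subset P_k$ is a diamond and $h\in\G(O)$.}
\end{equation}

\subsection{The bulk net}

\begin{pp}\label{extend}
There are faithful normal representations $\Pi_O$ of $B(O)$ on $\Hcl$, one for each diamond $O=I\times J$, such that
\begin{enumerate}[label=(\alph*)]
\item $\Pi_{gO}\alpha_g=\Ad\Ucl(g)\circ\Pi_O$ for all $g\in\G\times\G$;
\item $\Pi_{O_2}$ extends $\Pi_{O_1}$ if $O_1\subset O_2$;
\item $\Pi_O\iota^+_I=\pi^+_I$ and $\Pi_O\iota^-_J=\pi^-_J$;
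\item $\Pi_{P_0}=\phi_0$ and $\Pi_{P_1}=\phi_1$;
\item $\Pi_{\tau O}\alpha_\tau=\Pi_O$.
\end{enumerate}
\end{pp}

\begin{proof}
Let $O_*=\dc{-\pi/2,\pi/2}\Subset P_0$. Consider the identity
\begin{equation}\label{local}
\Ucl(g)\phi_0(x)\Ucl(g)^*=\phi_0(\alpha_g(x))\qquad(x\in B(O_*)).
\end{equation}
It holds for $g\in\G(P_0)$, by \eqref{inner} and \eqref{Uinner}. It also holds if $g$ fixes $O_*$ pointwise. In that case $\alpha_g(x)=x$ and $g\in\G(\dc{\pi/2,3\pi/2})$, so $\Ucl(g)=\phi_1(u_g)$ commutes with $\phi_0(x)$ by Prop.~\ref{charts}(b). Every $g$ with $gO_*=O_*$ is a product $hk$, where $h\in\G(P_0)$ and $k$ fixes $O_*$ pointwise. So \eqref{local} holds on the stabilizer of $O_*$, and we may define
\[
\Pi_{gO_*}=\Ad\Ucl(g)\circ\phi_0\circ\alpha_g^{-1}.
\]
This gives (a).

A diamond $O\Subset P_0$ has the form $hO_*$ with $h\in\G(P_0)$. Hence $\Pi_O=\phi_0$ on $B(O)$, by \eqref{local}. This proves (b) when $O_2=O_*$, and (a) reduces the general case to that one.

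Property (c) holds for $O_*$ by the definition of $\rho_0$. It follows for all $O$ from (a), \eqref{alpha} and \ref{A4}.

By (c), $\Pi_{P_k}$ and $\phi_k$ agree on the chiral subalgebras of $B(P_k)$. For $k=0$ they also agree on $B(O_*)$, so they are equal by Lem.~\ref{generate}. For $k=1$ they then agree on $B(C_+)$, by Prop.~\ref{charts}(a), so they are equal for the same reason. This is (d).

By (d) and Prop.~\ref{charts}(a), property (e) holds for $O=C_-$. It follows for $O=gC_-$ from (a), since $\alpha_\tau$ commutes with $\alpha_g$.
\end{proof}

\begin{df}
For a double cone $O\subset\Rcl$, let $\Bcl(O)=\Pi_O(B(O))$. By Prop.~\ref{extend}(e), this does not depend on the lift of $O$.
\end{df}

\begin{thm}\label{closed}
Let $O=I\times J$ and $O_1,O_2,\dots$ be double cones of $\Rcl$, and let $g\in\G\times\G$.
\begin{enumerate}[label=(\arabic*)]
\item (Isotony) If $O_1\subset O_2$, then $\Bcl(O_1)\subset\Bcl(O_2)$.
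\item (Locality) If $O_1$ and $O_2$ are spacelike separated, then $[\Bcl(O_1),\Bcl(O_2)]=0$.
\item (Extension property) $\pi^+_I(\A(I))\vee\pi^-_J(\A(J))\subset\Bcl(O)$.
\item (Conformal covariance) $\Ucl(g)\Bcl(O)\Ucl(g)^*=\Bcl(gO)$. If $g\in\G(O)$, then $\Ucl(g)\in\pi^+_I(\A(I))\vee\pi^-_J(\A(J))$.
\item (PCT symmetry) The antiunitary involution $\widehat\JJ$ satisfies
\[
\widehat\JJ\,\Ucl(g^+,g^-)\,\widehat\JJ=\Ucl(\rk g^+\rk,\rk g^-\rk),\qquad\widehat\JJ\,\Bcl(O)\,\widehat\JJ=\Bcl(-O).
\]
\item (Positive energy) The generators of $\Ucl(\varrho(s),1)$ and $\Ucl(1,\varrho(s))$ are positive.
\item (Irreducibility) Each $\Bcl(O)$ is a type III factor, and together they generate $\LL(\Hcl)$.
\item (Bulk-bulk Haag duality) Suppose that $O_1,\dots,O_n$ have mutually spacelike separated closures, and that $D_1,\dots,D_n$ are the components of the spacelike complement of their union. Then
\[
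\Big(\bigvee_{k=1}^n\Bcl(O_k)\Big)'=\bigvee_{k=1}^n\Bcl(D_k).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Properties (1), (3), (4) and (6) are contained in Prop.~\ref{extend} and \ref{A4}. Property (5) is proved in the next subsection.

By Prop.~\ref{charts}(b), $\Bcl(O)'=\Bcl(O')$ for $O=O_*$. By covariance this holds for all $O$. Together with isotony it gives (2). Since $\Bcl(O)\cong B(O)$ is a type III factor, it also gives (7).

For (8), choose lifts as in \eqref{chain} and put $O=\dc{p_1,p_{2n}}$, so that $O'=D_n$. Since $\Pi_O$ is faithful and normal,
\[
\Big(\bigvee_{k\le n}\Bcl(D_k)\Big)'=\Bcl(O)\cap\Big(\bigvee_{k<n}\Bcl(D_k)\Big)'=\Pi_O\Big(B(O)\cap\Big(\bigvee_{k<n}B(D_k)\Big)'\Big).
\]
We have $B(O)=(M(p_1)\vee M(p_{2n})')'$. So by Lem.~\ref{alternate} the last algebra is $\Pi_O(\bigvee_kB(O_k))=\bigvee_k\Bcl(O_k)$.
\end{proof}

\subsection{PCT, parity, and translation around the cylinder}

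Let $Z\in\{\JJ,W\}$. Then $\widehat Z^2=1$, and $\widehat Z$ commutes with $S$ by \eqref{Z}. Also by \eqref{Z}, $\Ad Z$ preserves $B(P_0)$ and $B(O_*)$, and it maps $B(P_1)$ onto $B(\tau^{-1}P_1)$. Lem.~\ref{canonical} and Prop.~\ref{extend}(d),(e) give
\begin{equation}\label{Zcharts}
\begin{aligned}
\widehat Z\phi_0(x)\widehat Z&=\phi_0(ZxZ)=\Pi_{P_0}(ZxZ),\\
\widehat Z\phi_1(x)\widehat Z&=S\phi_0(\theta_\pi(ZxZ))S=\phi_1(\theta_{2\pi}(ZxZ))=\Pi_{\tau^{-1}P_1}(ZxZ).
\end{aligned}
\end{equation}
Apply these to the chiral subalgebras, and use \eqref{Ziota} and Prop.~\ref{extend}(c). We get
\begin{equation}\label{Zchiral}
\widehat\JJ\pi^\pm_I(x)\widehat\JJ=\pi^\pm_{-I}(\JJ x\JJ),\qquad\widehat W\pi^\pm_I(x)\widehat W=\pi^\mp_I(x)
\end{equation}
for $I=K_0$ and $I=K_1$. By additivity, this holds for all $I$.

\begin{proof}[Proof of Thm.~\ref{closed}(5)]
The first identity follows from \eqref{Zchiral} and \eqref{anti}. The second holds for $O_*=-O_*$ by \eqref{Zcharts}. It then holds for $O=gO_*$ by the first identity and covariance.
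\end{proof}

\begin{thm}\label{twopi}
$\Ucl(\varrho(2\pi),\varrho(-2\pi))=1$.
\end{thm}

\begin{proof}
By Prop.~\ref{extend}(a),(d),(e), conjugation by $\Ucl(T_\pi)$ sends
\[
\phi_0(x)\mapsto\phi_1(\theta_\pi(x))=S\phi_0(x)S,\qquad\phi_1(y)\mapsto\phi_0(\theta_{-\pi}(y))=S\phi_1(y)S .
\]
The two charts generate $\LL(\Hcl)$, so $\Ucl(T_\pi)$ is a scalar multiple of $S$. It therefore commutes with $\widehat W$. On the other hand, $\widehat W$ exchanges $U^+$ and $U^-$ by \eqref{Zchiral}, so $\widehat W\Ucl(T_\pi)\widehat W=\Ucl(T_{-\pi})$. Hence $\Ucl(T_\pi)=\Ucl(T_\pi)^{-1}$, that is, $\Ucl(T_{2\pi})=1$.
\end{proof}

\section{The open CFT}\label{open}

All modules in this section are nonzero, and $\HH_{ij}=\HH_i\boxtimes\HH_{\bar j}$. We identify the boundary lines $x=0$ and $x=\pi$ of $\Rop$ with $\R$ by $u\mapsto(u;u)$ and $u\mapsto(u+2\pi;u)$. An element $g\in\G$ acts on $\Rop$ as $(g,g)$.

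\subsection{The boundary nets and their actions}

Let $\NN_i(I)=\pi_{i,I'}(\A(I'))'$. This equals $s\A(I)s^*$ for any $s\in\UU_i(I)$, so it is a type III factor. Define faithful normal representations of $\NN_i(I)$ and $\NN_k(J)$ on $\HH_i\boxtimes\HH_k$ by
\[
\pi^L_I=\Ad R_{I'}(t)\quad(t\in\UU_k(I')),\qquad\pi^R_J=\Ad L_{\bpr J}(s)\quad(s\in\UU_i(\bpr J)).
\]
By \eqref{Lmod} and its analogue for $R$, they do not depend on $t$ and $s$. Now let $J\subset I'$, $s\in\UU_i(I)$ and $t\in\UU_k(J)$. The unitary $V=L_I(s)t=R_J(t)s$ satisfies
\begin{equation}\label{V}
\pi^L_I(\NN_i(I))=V\A(I)V^*,\qquad\pi^R_J(\NN_k(J))=V\A(J)V^*.
\end{equation}

\begin{df}
The \textbf{boundary nets} are $\B_i^L(I)=\pi^L_I(\NN_i(I))$ on $\HH_{ii}$ and $\B_j^R(I)=\pi^R_I(\NN_{\bar j}(I))$ on $\HH_{jj}$. They act on $\HH_{ij}$ by
\[
\varpi^L_I\big(\pi^L_I(A)|_{\HH_{ii}}\big)=\pi^L_I(A)|_{\HH_{ij}},\qquad\varpi^R_I\big(\pi^R_I(A)|_{\HH_{jj}}\big)=\pi^R_I(A)|_{\HH_{ij}}.
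\]
\end{df}

These nets are called $\B_{\mathrm{op}(i)}$ and $\B'_{\mathrm{op}(j)}$ in \cite{Gui26}. When $i=j$, the actions $\varpi^L$ and $\varpi^R$ are the inclusion maps.

\begin{thm}\label{boundary}
Let $(\B,\varpi)$ be $(\B^L_i,\varpi^L)$ or $(\B^R_j,\varpi^R)$, let $I$ be a short interval, and let $g\in\G$.
\begin{enumerate}[label=(\arabic*)]
\item (Isotony) If $I\subset I_1$, then $\B(I)\subset\B(I_1)$ and $\varpi_{I_1}$ extends $\varpi_I$.
\item (Extension property) For $x\in\A(I)$ we have $\pi_I(x)\in\B(I)$ and $\varpi_I(\pi_I(x))=\pi_I(x)|_{\HH_{ij}}$. In particular, $U(g)\in\pi_I(\A(I))\subset\B(I)$ if $g\in\G(I)$.
\item (Conformal covariance) $U(g)\B(I)U(g)^*=\B(gI)$, and $\Ad U(g)\circ\varpi_I=\varpi_{gI}\circ\Ad U(g)$.
\item (PCT symmetry) There are antiunitaries $\Theta_{ij}:\HH_{ij}\to\HH_{ji}$ such that $\Theta_{ji}\Theta_{ij}=1$ and, for $A\in\B^L_i(I)$,
\begin{gather*}
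\Theta_{ij}U(g)\Theta_{ji}=U(\rk g\rk),\qquad\Theta_{ii}\B^L_i(I)\Theta_{ii}=\B_i^R(-I),\\
\Theta_{ij}\varpi^L_I(A)\Theta_{ji}=\varpi^R_{-I}(\Theta_{ii}A\Theta_{ii}).
\end{gather*}
\item (Positive energy) The generator of $U(\varrho(s))$ on $\HH_{ij}$ is positive.
\item (Boundary-boundary Haag duality) $\varpi^L_I(\B^L_i(I))'=\varpi^R_{I'}(\B^R_j(I'))$ on $\HH_{ij}$. In particular, $\B^L_i(I)'=\B^R_i(I')$.
\item (Irreducibility) $\B(I)$ is a type III factor. The nets $\B^L_i$ and $\B^R_i$ together generate $\LL(\HH_{ii})$.
\end{enumerate}
\end{thm}

\begin{proof}
We treat $\pi^L$ in (1)--(3); the case of $\pi^R$ is symmetric. For (1), use the same $t\in\UU_k(I_1')\subset\UU_k(I')$ for both intervals. Property (2) holds because $R_{I'}(t)$ intertwines $\A(I)$. Property (3) follows from Lem.~\ref{Lcov}, and (5) from \ref{A4}. Property (6) is \eqref{V} with $J=I'$, combined with $\A(I)'=\A(I')$. Since $\B(I)$ is a type III factor by construction, (7) follows.

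It remains to prove (4). For $s\in\UU_i(I)$ put $\bar s=\Co s\JJ\in\UU_{\bar i}(-I)$, and define
\[
\Theta=R_{-I}(\bar s)\,\Co\,L_I(s)^*:\HH_i\boxtimes\HH_k\to\HH_{\bar k}\boxtimes\HH_{\bar i}.
\]
By \eqref{Lmod} and its analogue for $R$, this does not depend on $s$. It therefore does not depend on $I$, by following a chain of inclusions. The formula shows that $\Theta\pi(x)\Theta^{-1}=\pi(\JJ x\JJ)$ for $x\in\A(I')$. As $I$ is arbitrary, $\Theta$ is an anti-morphism.

For $t\in\UU_k(I')$, two applications of \ref{F2} give
\[
\Theta R_{I'}(t)s=\Theta L_I(s)t=R_{-I}(\bar s)\,\bar t\,\JJ=L_{-(I')}(\bar t)\,\bar s\,\JJ=L_{-(I')}(\bar t)\,\Co\,s .
\]
So $\Theta R_{I'}(t)=L_{-(I')}(\bar t)\Co$. It follows that the map $\Theta$ of the pair $(\bar k,\bar i)$ is inverse to that of $(i,k)$. Since $-(I')=\bpr(-I)$, it also follows that
\[
\Theta\,\pi^L_I(A)\,\Theta^{-1}=\pi^R_{-I}(\Co A\Co)\qquad(A\in\NN_i(I)).
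\]
Finally, $\Co\NN_i(I)\Co=\NN_{\bar i}(-I)$. Taking $k=\bar j$ and $k=\bar i$, and using \eqref{anti}, we obtain (4).
\end{proof}

\subsection{The bulk net acting on the open-string state space}

Let $\mathcal O$ be the set of diamonds that are relatively compact in $(0,\pi)\times\R$, and let $O=\dc{p,q}=I\times J\in\mathcal O$. The points of the two boundary lines that are spacelike to $O$ form, up to endpoints, the short intervals
\[
E_+=(\sup J,\inf I),\qquad E_-=(\sup I-2\pi,\inf J).
\]
Thus $E_-,J,E_+,I$ are consecutive intervals of total length $2\pi$. Let $\kappa_O$ be the transport on $B(O)$ along $e_+(u)\mapsto e^{\im u}$ for $u\in I$ and $e_-(u)\mapsto e^{\im u}$ for $u\in J$. Its range is $(\A(E_+)\vee\A(E_-))'$. Choose $s\in\UU_i(E_+)$ and $t\in\UU_{\bar j}(E_-)$, and put
\[
V=L_{E_+}(s)t=R_{E_-}(t)s:\HH_0\to\HH_{ij}.
\]

\begin{df}
The faithful normal representation $\varpi_O$ of $\Bcl(O)$ on $\HH_{ij}$ is given by
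\[
\varpi_O(\Pi_O(x))=V\kappa_O(x)V^*\qquad(x\in B(O)).
\]
\end{df}

A change of $s$ or $t$ multiplies $V$ on the right by a unitary of $\A(E_+)$ or $\A(E_-)$. So $\varpi_O$ does not depend on these choices.

\begin{thm}\label{bulkopen}
Let $O=I\times J$ and $O_1,O_2,\dots$ belong to $\mathcal O$, and let $g\in\G$.
\begin{enumerate}[label=(\arabic*)]
\item (Isotony) If $O_1\subset O_2$, then $\varpi_{O_2}$ extends $\varpi_{O_1}$.
\item (Locality) If $O_1$ and $O_2$ are spacelike separated, the ranges of $\varpi_{O_1}$ and $\varpi_{O_2}$ commute.
\item (Extension property) $\varpi_O\pi^+_I=\pi_I$ on $\A(I)$, and $\varpi_O\pi^-_J=\pi_J$ on $\A(J)$.
\item (Conformal covariance) $\Ad U(g)\circ\varpi_O=\varpi_{(g,g)O}\circ\Ad\Ucl(g,g)$.
\item (Bulk-boundary Haag duality) Suppose that $O_1,\dots,O_n$ have mutually spacelike separated closures. Let their spacelike complement in $\Rop$ meet the two boundary lines in $E_+$ and $E_-$, and let $D_1,\dots,D_{n-1}$ be its components that do not meet the boundary. Then $E_\pm$ are short intervals, and
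\[
\Big(\bigvee_{k=1}^n\varpi_{O_k}(\Bcl(O_k))\Big)'=\varpi^L_{E_+}(\B_i^L(E_+))\vee\varpi^R_{E_-}(\B_j^R(E_-))\vee\bigvee_{k=1}^{n-1}\varpi_{D_k}(\Bcl(D_k)).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) A unitary $V$ chosen for $O_2$ also serves for $O_1$.

(2) Both diamonds lie in one element of $\mathcal O$, namely the one spanned by their outermost corners. Now use (1) and Thm.~\ref{closed}(2).

(3) The maps $\kappa_O\iota^+_I$ and $\kappa_O\iota^-_J$ are identities, and $V$ intertwines $\A(I)$ and $\A(J)$ by \ref{F1}.

(4) By Lem.~\ref{Lcov}, $U(g)VU_0(g)^*=L_{gE_+}(s^g)t^g$, which is an allowed choice of $V$ for $(g,g)O$. Moreover, $\Ad U_0(g)\circ\kappa_O=\kappa_{(g,g)O}\circ\alpha_{(g,g)}$, as both are transports along the same map. Now use Prop.~\ref{extend}(a).

(5) After relabelling, $O_k=\dc{p_{2k-1},p_{2k}}$ and $D_k=\dc{p_{2k},p_{2k+1}}$ with $p_1\prec\dots\prec p_{2n}$. The diamond $O=\dc{p_1,p_{2n}}$ belongs to $\mathcal O$ and has the same intervals $E_\pm$. Let $\gamma\in\Diff$ implement $\kappa_O$. It carries $\Gamma(p_1)$ onto $e^{\im E_+}$ and $\Gamma(p_{2n})'$ onto $e^{\im E_-}$. By \eqref{V}, conjugation by $VU_0(\gamma)$ therefore sends $M(p_1)$ and $M(p_{2n})'$ to the two boundary algebras in the statement. By (1), it sends $B(D)$ to $\varpi_D(\Bcl(D))$ for every diamond $D\subset O$. So the assertion is Lem.~\ref{alternate}.
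\end{proof}

\appendix
\section{Comparison with the fusion of twisted modules}\label{compare}

We first recall the definitions in \cite[Sec.~3.1 and 3.3]{Gui26}. Put $f_\pm(u)=\pm e^{\im u/2}$. The twisted $\AAt$-module $X=\HH_{\sqrt0}$, which goes back to \cite{LX04}, is the Hilbert space $\HH_0$ with the following action. For a short interval $K$, the operator $\pi_{X,K}(x\otimes y)$ is the product of the transports of $x$ along $e^{\im u}\mapsto f_+(u)$ and of $y$ along $e^{\im u}\mapsto f_-(u)$, where $u\in K$. Thus $\pi_{X,K-2\pi}(\sigma z\sigma)=\pi_{X,K}(z)$. Since $\overline{f_\pm(-u)}=f_\pm(u)$, the map $\Co\JJ$ identifies $X$ with its conjugate.

Gui's state space is the untwisted $\AAt$-module $X\boxtimes\overline X\cong X\boxtimes X$. The fusion is that of \cite{MS26a,MS26b}. In the conventions of \cite[Sec.~2.4]{Gui26}, it satisfies \ref{F1} and \ref{F2} as written in Sec.~\ref{fusion}, with $\AAt$ in place of $\A$. So $\pi^L_K$ is defined on $\fA(f_+K,f_-K)$ as in Section~\ref{open}. It is compatible with inclusions, and $\pi_K^L\pi_{X,K}=\pi_K$.

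The double cones $I\times J$ that are relatively compact in $(-\pi,\pi)\times\R$ are those for which $I$ and $J$ lie in a common short interval $K$. Gui assigns to them the algebras $\pi^L_K(\fA(f_+I,f_-J))$. To any other double cone he assigns the algebra generated by its subcones of this kind.

Let $\nu_K$ be the transport on $B(K\times K)$ along $e_\pm(u)\mapsto f_\pm(u)$. Then
\begin{equation}\label{nu}
\nu_K\big(\iota^+_K(x)\iota^-_K(y)\big)=\pi_{X,K}(x\otimes y).
\end{equation}

\begin{pp}
There is a unitary isomorphism of $\AAt$-modules $\Lambda:\Hcl\to X\boxtimes X$ such that $\Ad\Lambda\circ\Pi_{K\times K}=\pi^L_K\nu_K$ for every short interval $K$. It carries $\Bcl$ onto Gui's bulk net.
\end{pp}

\begin{proof}
Step 1. Let $I=(-\eps,\eps)$ and $J=K_0'$, and put $Q=I'=K_0-\pi=K_1-2\pi$. We construct unitaries $s$ and $t$ to which \ref{F2} applies.

Choose $\beta_1\in\Diff$ with $\beta_1(e^{\im u})=e_+(u)$ on $N_-$ and $\beta_1(e^{\im u})=e_-(u)$ on $N_+$. Then $\beta_2(z)=\delta_\pi\beta_1(-z)$ satisfies the same conditions with $e_+$ and $e_-$ exchanged. They map $e^{\im Q}$ onto $\Gamma(-\eps)$ and $\Gamma(\eps)'$, respectively. Let $b_1$ represent $U_0(\beta_1)$, and put $b=b_1\otimes d_\pi b_1W$. Then $Sb=b\widehat W$.

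The prescriptions
\[
\gamma(e_\pm(u))=f_\pm(u)\ \ (u\in K_0),\qquad\gamma(\beta_1(e^{\im u}))=f_+(u),\ \ \gamma(\beta_2(e^{\im u}))=f_-(u)\ \ (u\in Q)
\]
agree on the overlaps, because $f_\pm(u-2\pi)=f_\mp(u)$. The four arcs involved go once around the circle, and so do their images. Hence they define $\gamma\in\Diff$. The unitary $s=U_0(\gamma)\Phi b$ from $\HH_0\otimes\HH_0$ to $X$ intertwines $\AAt(Q)$, and
\begin{equation}\label{schart}
s^*\nu_{K_0}(x)s=b^*\phi_0(x)b\qquad(x\in B(P_0)).
\end{equation}
In particular, $s^*\pi_{X,K_0}(z)s=b^*\rho_0(z)b$ by \eqref{nu}.

Write $z^W=(W\otimes W)z(W\otimes W)$ and $w=U_0(\varrho(\pi/2))$. The definitions give $w\pi_{X,K}(z)w^*=\pi_{X,K+\pi}(z^W)$ and $\rho_1(z)=S\rho_0(z^W)S$. Put $t=w^*s\widehat W$. For $z\in\AAt(K_0)$ we have
\[
tzt^*=w^*\pi_{X,Q}(\sigma z^W\sigma)w=\pi_{X,K_0-2\pi}(\sigma z\sigma)=\pi_{X,K_0}(z).
\]
So $t$ intertwines $\AAt(K_0)=\AAt(\bpr J)$. For $z\in\AAt(Q)$ we have
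\begin{equation}\label{tchart}
t^*\pi_{X,Q}(z)t=\widehat Ws^*\pi_{X,K_0}(z^W)s\widehat W=b^*S\rho_0(z^W)Sb=b^*\rho_1(z)b .
\end{equation}

Step 2. Define $\Lambda=R_J(t)sb^*=L_I(s)tb^*$. By the first expression and \eqref{schart}, $\Ad\Lambda\circ\phi_0=\pi^L_{K_0}\nu_{K_0}$. In particular, $\Lambda$ intertwines $\AAt(K_0)$. By the second expression and \eqref{tchart}, it intertwines $\AAt(Q)$. So $\Lambda$ is a module isomorphism, by additivity.

It follows from \eqref{nu} that $\Ad\Lambda\circ\Pi_{K\times K}$ and $\pi^L_K\nu_K$ agree on the chiral subalgebras, for every $K$. They are equal for $K=K_0$. Equality passes to smaller intervals by restriction and to larger ones by Lem.~\ref{generate}, so it holds for every $K$. Hence the two nets correspond on double cones that are relatively compact in $(-\pi,\pi)\times\R$.

Finally, let $O$ be any double cone. The algebras $\Bcl(D)$ of its subcones of that kind generate an algebra which contains the images of both chiral subalgebras of $B(O)$, by additivity. By Lem.~\ref{generate}, this algebra is $\Bcl(O)$.
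\end{proof}

Being a module isomorphism, $\Lambda$ intertwines the representations $\Ucl$. So Thm.~\ref{closed} and~\ref{twopi} hold for Gui's closed theory.

The boundary nets and their actions in Section~\ref{open} are his by definition, and the bulk actions agree as well. Let $O=I\times J\subset K\times K$, and let $g\in\G\times\G$ satisfy $g^+(u)=u/2$ on $I$ and $g^-(u)=u/2-\pi$ on $J$. Then $\kappa_{gO}\alpha_g=\nu_K$ on $B(O)$. Under $\Lambda$, our definition therefore reads $\varpi_{gO}\circ\Ad\Ucl(g)\circ\pi^L_K=\Ad V$ on $\fA(f_+I,f_-J)$, which is the defining formula in \cite[Sec.~4.4]{Gui26}. By Lem.~\ref{generate} and additivity, the diamonds $gO$ determine the action on all of $\mathcal O$.

\begin{thebibliography}{MTW18}\small

\bibitem[BDH15]{BDH15} A. Bartels, C. L. Douglas and A. Henriques, Conformal nets I: coordinate-free nets. Int. Math. Res. Not. (2015), 4975--5052.

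\bibitem[BKL15]{BKL15} M. Bischoff, Y. Kawahigashi and R. Longo, Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case. Doc. Math. 20 (2015), 1137--1184.

\bibitem[BR87]{BR87} O. Bratteli and D. W. Robinson, Operator algebras and quantum statistical mechanics 1, 2nd ed. Springer, 1987.

\bibitem[DL84]{DL84} S. Doplicher and R. Longo, Standard and split inclusions of von Neumann algebras. Invent. Math. 75 (1984), 493--536.

\bibitem[GF93]{GF93} F. Gabbiani and J. Fr\"ohlich, Operator algebras and conformal field theory. Comm. Math. Phys. 155 (1993), 569--640.

\bibitem[GL96]{GL96} D. Guido and R. Longo, The conformal spin and statistics theorem. Comm. Math. Phys. 181 (1996), 11--35.

\bibitem[Gui21]{Gui21} B. Gui, Categorical extensions of conformal nets. Comm. Math. Phys. 383 (2021), 763--839.

\bibitem[Gui26]{Gui26} B. Gui, Minkowskian open/closed conformal field theory possibly without vacuum: the Cardy case. arXiv:2606.30928.

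\bibitem[Hen19]{Hen19} A. Henriques, Loop groups and diffeomorphism groups of the circle as colimits. Comm. Math. Phys. 366 (2019), 537--565.

\bibitem[LR95]{LR95} R. Longo and K.-H. Rehren, Nets of subfactors. Rev. Math. Phys. 7 (1995), 567--597.

\bibitem[LR04]{LR04} R. Longo and K.-H. Rehren, Local fields in boundary conformal QFT. Rev. Math. Phys. 16 (2004), 909--960.

\bibitem[LR09]{LR09} R. Longo and K.-H. Rehren, How to remove the boundary in CFT -- an operator algebraic procedure. Comm. Math. Phys. 285 (2009), 1165--1182.

\bibitem[LX04]{LX04} R. Longo and F. Xu, Topological sectors and a dichotomy in conformal field theory. Comm. Math. Phys. 251 (2004), 321--364.

\bibitem[MS26a]{MS26a} A. Mar\'in-Salvador, Twisted representations of conformal nets and crossed balanced tensor categories. arXiv:2606.03623.

\bibitem[MS26b]{MS26b} A. Mar\'in-Salvador, Balanced tensor categories of representations of fixed-points conformal nets. arXiv:2606.06402.

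\bibitem[MTW18]{MTW18} V. Morinelli, Y. Tanimoto and M. Weiner, Conformal covariance and the split property. Comm. Math. Phys. 357 (2018), 379--406.

\bibitem[M\"ug98]{Mug98} M. M\"uger, Superselection structure of massive quantum field theories in $1+1$ dimensions. Rev. Math. Phys. 10 (1998), 1147--1170.

\bibitem[SW04]{SW04} B. Schumacher and R. F. Werner, Reversible quantum cellular automata. arXiv:quant-ph/0405174.

\bibitem[Wei05]{Wei05} M. Weiner, Conformal covariance and related properties of chiral QFT. Ph.D. thesis, Universit\`a di Roma ``Tor Vergata'', 2005.

\bibitem[Wei06]{Wei06} M. Weiner, Conformal covariance and positivity of energy in charged sectors. Comm. Math. Phys. 265 (2006), 493--506.

\end{thebibliography}

\end{document}
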